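\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,hyperref}
\usepackage[margin=1.25in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\theoremstyle{definition}
\newtheorem*{nonumberdefinition}{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}\newcommand{\C}{\mathbb{C}}\newcommand{\Z}{\mathbb{Z}}
\newcommand{\s}{\mathbb{S}}\newcommand{\pp}{\mathbb{P}}
\newcommand{\ep}{\varepsilon}
\newcommand{\floor}[1]{\left\lfloor #1 \right\rfloor}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\length}{length}

\title[Weighted maximal symmetry rank]{An elementary proof of the weighted maximal symmetry rank theorem}
\author{Claude}
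\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kennard and Wylie extended the maximal symmetry rank theorem of Grove and Searle to positive weighted sectional curvature. We give a short, self-contained proof of their theorem, for gradient and non-gradient vector fields alike. It uses no connectedness lemma, no convexity theory, no induction on dimension, and no case of the Poincar\'e conjecture. The homeomorphism in the theorem is given by a formula, and after a reparametrization it is an equivariant diffeomorphism.
\end{abstract}

\maketitle

Symmetry is one of the few hypotheses under which positively curved manifolds can be classified. The model result is due to Grove and Searle \cite{GS94}, who bounded the rank of an isometric torus action and determined the manifolds on which the bound is attained. Building on work of Wylie \cite{Wyl15}, Kennard and Wylie \cite{KW17} showed that much of this theory survives when the curvature is corrected by a vector field. Their condition is as follows. (All our manifolds are connected and of dimension $n\geq 2$.)

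\begin{nonumberdefinition}
Let $X$ be a smooth vector field on a Riemannian manifold $(M,g)$. The triple $(M,g,X)$ has \emph{positive weighted sectional curvature} if one of the following holds:
\begin{itemize}
\item $\sec(v,w)+\frac12(L_Xg)(v,v)>0$ for all orthonormal pairs $(v,w)$;
\item $X=\nabla f$, and $\sec(v,w)+\Hess f(v,v)+df(v)^2>0$ for all such pairs.
\end{itemize}
\end{nonumberdefinition}

Our purpose is to give a simpler proof of their main result \cite[Theorem 7.1]{KW17}.

\begin{main}[Kennard--Wylie]\label{thm:A}
Suppose a torus $T$ of rank $r$ acts effectively and isometrically on a closed manifold $(M^n,g)$, and that $(M,g,X)$ has positive weighted sectional curvature. Then $r\leq\floor{\frac{n+1}{2}}$. If $r=\floor{\frac{n+1}{2}}$ and $M$ is simply connected, then $M$ is homeomorphic to $\s^n$ or to $\C\pp^{n/2}$.
\end{main}

The original proof passes through weighted versions of Weinstein's fixed point theorem, O'Neill's formula, and Berger's theorem, and then finds by induction a circle that fixes a submanifold $N$ of codimension two. A weighted version of Wilking's connectedness lemma \cite{Wil03}, which rests on Morse theory of path spaces, determines the cohomology of $M$. The homeomorphism type then comes from the Poincar\'e conjecture and from a recognition lemma for $\C\pp^{n/2}$ of Fang and Rong \cite{FR05}.

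For $X=\nabla f$ there is a second approach, due to Kennard, Wylie, and Yeroshkin \cite{KWY19}, and it is the earlier work closest to ours. In the unweighted case, Grove and Searle use the strict concavity of the distance to $N$ on the orbit space, which is an Alexandrov space. The paper \cite{KWY19} replaces this by a convexity theory for modified distance functions along geodesics of $e^{-2f}g$, and obtains classifications up to equivariant diffeomorphism. (See Xu \cite{Xu26} for a recent use of the same conformal metric.) When $X$ is not a gradient, this metric is not available.

Our observation is that no global concavity is needed. It is enough to understand the distance to $N$ near its critical orbits. Along a single orbit, the normal part of any invariant vector field is the gradient of an invariant function, and a conformal change by that function shows that each critical orbit is an isolated peak (Lemma \ref{lem:peak}). There is only one peak because the unit normal bundle of $N$ is connected. The flow lines from the peak to $N$ then exhibit $M$ as a quotient of a sphere.

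Curvature enters only twice, each time through one second derivative (Lemmas \ref{lem:orbit} and \ref{lem:descent}). We assume only textbook material: the variation formulas for length, basic properties of Killing fields and fixed-point sets, tubular neighborhoods, representations of tori, and, for $n=2$, the classification of surfaces. A short addendum to the proof gives the stronger conclusion that was left open in \cite[Section 8]{KW17}. To our knowledge it is new for non-gradient fields.

\begin{main}\label{thm:B}
In Theorem \ref{thm:A}, suppose that $n\geq3$ and $r=\floor{\frac{n+1}{2}}$, with no assumption on $\pi_1(M)$. Then $M$ is equivariantly diffeomorphic to a spherical space form $\s^n/\Z_k$, $k\geq1$, or to $\C\pp^{n/2}$, with a linear action of $T$.
\end{main}

Several ingredients are borrowed, although we prove what we use. The averaging step is from \cite{KW17}. The plan of joining $N$ to an orbit by a gradient-like flow, in the sense of Grove and Shiohama \cite{GSh77}, is from \cite{GS94}. The recovery of $M$ from the normal space to that orbit goes back to \cite{GS94,GS97}, and it appears in terms of joins in Harvey and Searle \cite{HS17}. The use of conformal geodesics to cancel a boundary term is from \cite{KWY19}. Further credits accompany the lemmas.

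Section \ref{sec:averaging} puts the curvature condition in an invariant form, and Section \ref{sec:rank} proves the bound on $r$. Section \ref{sec:critical} contains the local study of critical orbits. Theorems \ref{thm:A} and \ref{thm:B} are proved in Section \ref{sec:maximal}, and Section \ref{sec:future} closes with a question.

\bigskip
\section{Invariant vector fields and densities}\label{sec:averaging}
\bigskip

From now on $(M,g,X)$ and $T$ are as in Theorem \ref{thm:A}. We begin by merging the two cases of the definition.

The first inequality in the definition is affine in $X$, so it persists when $X$ is averaged over $T$. In this case we put $f=0$. The second inequality is equivalent to
\[e^f\sec(v,w)+\Hess(e^f)(v,v)>0,\]
so it persists when $e^f$ is averaged over $T$. We may therefore assume that $X$ and $f$ are $T$--invariant, that \emph{either $f=0$ or $X=\nabla f$}, and, by compactness, that there is $\lambda>0$ with
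\begin{equation}\label{eq:curv}
\sec(v,w)+g(\nabla_vX,v)+df(v)^2\geq\lambda
\end{equation}
for all orthonormal pairs $(v,w)$.

We regard elements of the Lie algebra $\mathfrak t$ of $T$ as Killing fields. Recall that if $K$ is a Killing field, then $\nabla K$ is skew-symmetric, $K$ is a Jacobi field along every geodesic $\gamma$, and $g(K,\gamma')$ is constant. Primes on vector fields along curves denote covariant derivatives with respect to $g$.

\bigskip
\section{Small orbits and the rank bound}\label{sec:rank}
\bigskip

This section proves the first assertion of Theorem \ref{thm:A} and produces the submanifold $N$. For $X=0$ the following lemma is due to Sugahara \cite{Sug82}; see also \cite[Section 3]{Mou21}. We use Berger's method of minimizing the length of a Killing field \cite{Ber66}, which was adapted to densities in \cite{Wyl15}. The weight terms vanish at the minimum.

\begin{lemma}\label{lem:orbit}
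Some $T$--orbit has dimension at most one.
\end{lemma}

\begin{proof}
Suppose not. Then every isotropy algebra has codimension at least two in $\mathfrak t$. Since $T$ has only countably many subtori, a generic plane in $\mathfrak t$ meets all of these algebras trivially. A basis $K,L$ of such a plane is linearly independent at every point of $M$.

The function $|K+sL|^2$ on $M\times\R$ attains its minimum. After adding a multiple of $L$ to $K$, we may assume that it does so at $(x,0)$. At $x$, the first derivative test shows that $L$ and all the vectors $\nabla_vK$ lie in $K^\perp$. Invariance of $f$ and $X$ then gives
\[df(K)=0\qquad\text{and}\qquad g(\nabla_KX,K)=g(\nabla_XK,K)=0.\]
By \eqref{eq:curv}, every plane containing $K_x$ has positive sectional curvature.

The linear map $K_x^\perp\oplus\R\to K_x^\perp$ given by $(v,s)\mapsto\nabla_vK+sL$ has a nonzero element $(v,s)$ in its kernel, and $v\neq0$ because $L_x\neq0$. Since $[K,L]=0$,
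\[g(\nabla_vL,K)=-g(\nabla_KL,v)=-g(\nabla_LK,v)=g(\nabla_vK,L)=-s|L|^2.\]
Along the geodesic $t\mapsto\exp_x(tv)$, the field $J=K+tsL$ satisfies $J'(0)=0$ and $J''(0)=-R(K,v)v+2s\nabla_vL$. Hence
\[\tfrac12\big(|J|^2\big)''(0)=-g(R(K,v)v,K)-2s^2|L|^2<0,\]
contradicting minimality.
\end{proof}

\begin{corollary}\label{cor:rank}
We have $r\leq\floor{\frac{n+1}{2}}$. If equality holds and $n\geq3$, then the fixed-point set of some circle $C\subseteq T$ has a component $N$ of codimension two.
\end{corollary}

\begin{proof}
Let $T\cdot x$ be an orbit of dimension $k\leq1$. The identity component of the isotropy group at $x$ acts faithfully on $T_xM$ and trivially on the tangent space to the orbit. It is therefore a torus of rank $r-k$ in $\SO(n-k)$, so $2r\leq n+k\leq n+1$.

In the case of equality, $2(r-k)\geq n-2k\geq (n-k)-1$, so this torus is maximal in $\SO(n-k)$. As $n-k\geq2$, it contains a circle $C$ that rotates one plane and fixes its orthogonal complement. Let $N$ be the fixed-point component of $C$ through $x$.
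\end{proof}

\bigskip
\section{Critical orbits of the distance function}\label{sec:critical}
\bigskip

Let $C$ and $N$ be as in Corollary \ref{cor:rank}. Our goal in this section is to show that the distance $\rho$ to $N$ decreases radially away from each of its critical orbits.

Identify $C$ with the unit complex numbers, and let $K$ be the Killing field with flow $e^{i\theta}$. The submanifold $N$ is closed and totally geodesic, and its tangent spaces consist of the vectors fixed by $C$. In particular, $X$ is tangent to $N$. Since the action is effective, $C$ acts simply transitively on each unit normal circle of $N$.

For $q\notin N$, let $D_q\subseteq T_qM$ be the set of terminal velocities of unit-speed minimal geodesics from $N$ to $q$. The union of these sets is closed in $T(M\setminus N)$ and $C$--invariant. Its elements are orthogonal to $K$, because $K$ vanishes on $N$. If $c$ is a smooth curve with $c(0)=q$, the first variation formula gives
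\begin{equation}\label{eq:first}
\rho(c(s))\leq\rho(q)+s\,g(c'(0),\xi)+O(s^2)\qquad\text{for each }\xi\in D_q.
\end{equation}
As usual, $q$ is \emph{critical} if for every $v\in T_qM$ there is $\xi\in D_q$ with $g(v,\xi)\leq0$.

The next lemma is a second variation estimate. The field $V$ in its proof is of the kind used by Wilking \cite{Wil03}, and the factor $u$ is Wylie's \cite{Wyl15}. Rotating the variation by $C$ takes the place of O'Neill's formula or a Cheeger deformation. Put $\delta=\lambda e^{2(\min f-\max f)}$.

\begin{lemma}\label{lem:descent}
Let $c$ be a smooth curve with $c(0)=q\notin N$ whose velocity $v=c'(0)$ is nonzero and orthogonal to $K$. Assume that
\begin{enumerate}
\item[(a)] $g(v,\xi)\leq0$ for some $\xi\in D_q$, and
\item[(b)] $g\big(c''(0)+|v|^2X,\xi\big)<\delta\rho(q)|v|^2$ for every $\xi\in D_q$ orthogonal to $v$.
\end{enumerate}
Then $\rho(c(s))<\rho(q)$ for all small $s>0$.
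\end{lemma}

\begin{proof}
Rescale so that $|v|=1$. By \eqref{eq:first} and (a), we may assume that the minimum of $g(v,\cdot)$ on $D_q$ is zero. Let it be attained at $\xi=\gamma'(\ell)$, where $\gamma\colon[0,\ell]\to M$ is a minimal geodesic from $N$ to $q$ and $\ell=\rho(q)$.

\emph{The variation field.} Along $\gamma$, the Jacobi field $K$ is orthogonal to $\gamma'$, and $\gamma'(0)$ and $K'(0)$ span the normal plane of $N$. Being nontrivial, $K$ has only simple zeros, so $K=\kappa E$ for a smooth unit field $E\perp\gamma'$ and a smooth function $\kappa$ with simple zeros. At such a zero the Jacobi equation reads $\kappa''E+2\kappa'E'=0$, which forces $E'=0$. Thus $E'/\kappa$ is smooth on $[0,\ell]$.

We claim that $v\perp E(\ell)$. If $K_q\neq0$, this is a hypothesis. If $K_q=0$, then $C$ acts on $D_q$, and $\theta\mapsto g(v,e^{i\theta}\cdot\xi)$ has a minimum at $\theta=0$. Its derivative there is $g(v,\nabla_\xi K)=\kappa'(\ell)g(v,E(\ell))$, and the claim follows.

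Let $V$ be the solution of $V'=-g(V,E')E$ with $V(\ell)=v$. Then $g(V,E)$ and $g(V,\gamma')$ are constant, hence zero, and so $|V|=1$. In particular, $V(0)$ is tangent to $N$. Moreover, $V'=-\beta K$ for the smooth function $\beta=g(V,E')/\kappa$.

\emph{The variation.} Put $u(t)=e^{f(\gamma(t))-f(q)}$. Choose a variation $\sigma_s$ of $\gamma$ with variation field $uV$ such that $\sigma_s(0)\in N$ and $\sigma_s(\ell)=c(s)$. Define
\[\gamma_s(t)=e^{isa(t)}\cdot\sigma_s(t),\qquad\text{where }a'=u\beta\text{ and }a(\ell)=0.\]
This curve also joins $N$ to $c(s)$, and $|\gamma_s'|=|\sigma_s'+su\beta K|$. The function $g(\sigma_s',K)$ vanishes at $s=0$, and since $V\perp K$, its $s$--derivative there is
\[g\big((uV)',K\big)+g(\gamma',\nabla_{uV}K)=u\,g(V',K)-u\,g(V,K')=-2u\beta|K|^2.\]
It follows that $|\gamma_s'|^2=|\sigma_s'|^2-3s^2u^2|V'|^2+O(s^3)$. The first variation of $\length(\gamma_s)$ is therefore zero. Since $N$ is totally geodesic, the second variation formula for $\sigma_s$ yields
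\[\frac{d^2}{ds^2}\Big|_{s=0}\length(\gamma_s)=g(c''(0),\xi)+\int_0^\ell\Big((u')^2-2u^2|V'|^2-u^2\sec(\gamma',V)\Big)\,dt.\]

\emph{The estimate.} Because $f=0$ or $X=\nabla f$, we have $uu'g(X,\gamma')=(u')^2$. So \eqref{eq:curv} gives
\[(u')^2-u^2\sec(\gamma',V)\leq\big(u^2g(X,\gamma')\big)'-\lambda u^2.\]
Now $g(X,\gamma'(0))=0$, $u(\ell)=1$, and $\lambda u^2\geq\delta$. The second variation is thus at most $g(c''(0)+X,\xi)-\delta\ell$, which is negative by (b). Hence $\rho(c(s))\leq\length(\gamma_s)<\ell$ for small $s>0$.
\end{proof}

We now fill a neighborhood of a critical orbit with curves that satisfy (b).

\begin{lemma}\label{lem:peak}
Let $P$ be a $C$--orbit of critical points, with normal bundle $\nu$. There is an equivariant tubular neighborhood $\Phi\colon\{w\in\nu:|w|<\ep\}\to M\setminus N$ of $P$ in which every ray $c(s)=\Phi(sv)$, $|v|=1$, satisfies
\[g(c'(s),\xi)<0\qquad\text{for all }0<s<\ep\text{ and }\xi\in D_{c(s)}.\]
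In particular, this neighborhood contains no critical points outside $P$.
\end{lemma}

\begin{proof}
Define a $C$--invariant function $\varphi$ near $P$ by $\varphi(\exp w)=g(X,w)$ for small $w\in\nu$. At a point $q\in P$, the vector $X-\nabla\varphi$ is tangent to $P$ and hence orthogonal to $D_q$. By compactness,
\begin{equation}\label{eq:small}
g(X-\nabla\varphi,\xi)<\delta\rho(q)\qquad\text{for all $q$ near $P$ and all }\xi\in D_q.
\end{equation}
Let $\Phi$ be the normal exponential map of $P$ for the metric $e^{-2\varphi}g$, restricted to a small tube on which \eqref{eq:small} holds. Since $K$ is a Killing field of this metric too, each ray $c$ remains orthogonal to $K$. In terms of $g$, the geodesic equation for $c$ is
\[c''=2\,d\varphi(c')\,c'-|c'|^2\nabla\varphi.\]
By \eqref{eq:small}, condition (b) of Lemma \ref{lem:descent} holds at every point of $c$, in both directions of travel.

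Suppose that $g(c'(s_0),\xi)\geq0$ for some $0<s_0<\ep$ and $\xi\in D_{c(s_0)}$. Then condition (a) holds at $s_0$ in the backward direction. It holds at $0$ in the forward direction, because $c(0)$ is critical. At each point in between, it trivially holds in at least one direction. By Lemma \ref{lem:descent}, the continuous function $\rho\circ c$ has no minimum on $[0,s_0]$, which is absurd.
\end{proof}

\bigskip
\section{Torus actions of maximal rank}\label{sec:maximal}
\bigskip

The rest of the argument makes no further use of curvature.

\begin{proof}[Proof of Theorem \ref{thm:A}]
The bound on $r$ is in Corollary \ref{cor:rank}, and a closed, simply connected surface is a sphere. So assume that $n\geq3$ and $r=\floor{\frac{n+1}{2}}$, and keep the notation of Section \ref{sec:critical}.

\emph{There is exactly one critical orbit.} At a non-critical point $q$, some vector has negative inner product with all of $D_q$, and any smooth extension of it has the same property near $q$. Close to $N$, the field $-\nabla\rho$ has this property. The critical set is therefore compact, and by Lemma \ref{lem:peak} it consists of finitely many orbits $P_1,\dots,P_m$. Choose small, disjoint, closed tubes $B_0=\{\rho\leq\ep_0\}$ about $N$ and $B_j$ about $P_j$, the latter from Lemma \ref{lem:peak}.

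Using a partition of unity and averaging over $C$, we obtain a smooth invariant vector field $Z$ on $M\setminus(N\cup P_1\cup\dots\cup P_m)$ such that
\begin{itemize}
\item $g(Z_q,\xi)<0$ for all $q$ and all $\xi\in D_q$,
\item $Z=-\nabla\rho$ in $B_0$, and $Z$ is the velocity field of the rays in $B_1,\dots,B_m$.
\end{itemize}
Let $W$ be the complement of the interiors of the tubes. As $W$ is compact, \eqref{eq:first} shows that $\rho$ decreases at a uniform positive rate along flow lines in $W$. So every flow line crosses $W$ in bounded time, entering transversally through some $\partial B_j$ with $j\geq1$ and leaving transversally through $\partial B_0$. This defines a diffeomorphism
\[\partial B_1\sqcup\dots\sqcup\partial B_m\longrightarrow\partial B_0.\]
The target is a circle bundle over $N$, so it is nonempty and connected. Hence $m=1$.

\emph{A map from a sphere onto $M$.} Write $P=C\cdot p$ for the critical orbit, $H\subseteq C$ for its isotropy group, and $\nu^1P$ and $\nu^1N$ for the unit normal bundles. For $v\in\nu^1P$, let $c_v\colon[0,\tau(v)]\to M$ be the flow line, with its endpoints added, that leaves $P$ in the direction $v$ and ends on $N$. By the previous step, $\tau$ is smooth and invariant, and the maps
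\begin{align}
\nu^1P\times(0,1)&\longrightarrow M\setminus(N\cup P),&(v,s)&\longmapsto c_v(s\tau(v)),\label{eq:middle}\\
\eta\colon\nu^1P&\longrightarrow\nu^1N,&v&\longmapsto-c_v'(\tau(v))\label{eq:end}
\end{align}
are equivariant diffeomorphisms.

Let $\nu_p$ be the normal space to $P$ at $p$, and let $S$ be the unit sphere in $\C\oplus\nu_p$. The group $H$ acts linearly on $S$ by $h\cdot(z,w)=(zh^{-1},h\cdot w)$. This action is free, since $C$ acts freely on $\nu^1N$ and hence on $\nu^1P$. Define $F\colon S\to M$ by
\[F\Big(\cos\big(\tfrac{\pi s}{2}\big)\,\zeta,\ \sin\big(\tfrac{\pi s}{2}\big)\,v\Big)=\zeta\cdot c_v(s\tau(v)),\]
where $\zeta\in C$, $v\in\nu_p$ is a unit vector, and $0\leq s\leq1$. The right side is independent of $v$ when $s=0$, and independent of $\zeta$ when $s=1$ because $C$ fixes $N$. So $F$ is well defined and continuous. It is onto because $\zeta\cdot c_v=c_{\zeta\cdot v}$ and every element of $\nu^1P$ has the form $\zeta\cdot v$.

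The fibers of $F$ are the $H$--orbits. Indeed, the value of $F$ determines $s$, and there are three cases.
\begin{itemize}
\item For $s=0$, we have $\zeta\cdot p=\zeta'\cdot p$ if and only if $\zeta'\in\zeta H$.
\item For $0<s<1$, by \eqref{eq:middle} two values agree if and only if $\zeta\cdot v=\zeta'\cdot v'$. This means that $(\zeta',v')=(\zeta h^{-1},h\cdot v)$ for some $h\in H$.
\item For $s=1$, recall that the fibers of $\nu^1N\to N$ are the $C$--orbits. By \eqref{eq:end}, the curves $c_v$ and $c_{v'}$ end at the same point if and only if $v'=h\cdot v$ for some $h\in C$. Such an $h$ fixes $p$, so it lies in $H$.
\end{itemize}
As $S$ is compact, $F$ induces a homeomorphism $S/H\to M$.

If $H=C$, then $S=\s^{n+1}$. A free linear circle action has all weights $\pm1$, so it is equivalent to the Hopf action, and $M$ is homeomorphic to $\C\pp^{n/2}$. Otherwise $H$ is finite cyclic and $S=\s^n$. Then $\pi_1(M)\cong H$, so $M$ is homeomorphic to $\s^n$ if it is simply connected.
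\end{proof}

To obtain Theorem \ref{thm:B}, we only have to choose $Z$ more carefully.

\begin{proof}[Proof of Theorem \ref{thm:B}]
Simple connectivity was used only in the last sentence above, so it suffices to make $S/H\to M$ an equivariant diffeomorphism. The torus $T$ is connected and commutes with $C$, so it preserves $N$, $\rho$, and the unique critical orbit $P$. It then preserves $\varphi$ and commutes with $\Phi$, and we may average $Z$ over $T$.

Next we make $\tau$ constant. Let $\chi\geq0$ be a nonzero bump function of $\rho$ supported just outside $B_0$, in the interior of $W$, and put $\tau_0=\max\tau$. Replace $Z$ by $Z/(1+b\chi)$, where $b$ is equal to $(\tau_0-\tau(v))/\int\chi(c_v(t))\,dt$ along $c_v$. The new field is $T$--invariant and has $\tau\equiv\tau_0$.

The map $(\zeta,v)\mapsto\zeta\cdot v$ is a submersion onto $\nu^1P$. By \eqref{eq:middle}, $F$ is therefore a smooth submersion where $z\neq0$ and $w\neq0$. By \eqref{eq:end}, the foot point of $\eta(v)$ defines a submersion from the unit sphere of $\nu_p$ onto $N$. Use $C$ to regard the normal planes of $N$ as complex lines, and let $\alpha(x)=\frac{2\tau_0}{\pi}\frac{\arcsin x}{x}$, which is smooth, even, and positive on $(-1,1)$. Then
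\[F(z,w)=\begin{cases}\frac{z}{|z|}\cdot\Phi\big(\alpha(|w|)\,w\big)&\text{near }w=0,\\[3pt]
\exp\big(\alpha(|z|)\,z\,\eta(w/|w|)\big)&\text{near }z=0.\end{cases}\]
So $F$ is a smooth submersion everywhere, and $S/H\to M$ is a diffeomorphism.

Finally, let $G\subseteq T$ be the isotropy group of $p$. Since $T\cdot p=C\cdot p$, multiplication maps $C\times G$ onto $T$. For $(\zeta,h)\in C\times G$ we have $F(\zeta z,h\cdot w)=\zeta h\cdot F(z,w)$. The action of $T$ on $M$ is thus induced by a linear action on $S$.
\end{proof}

\bigskip
\section{Future directions}\label{sec:future}
\bigskip

Our argument depends on the transitivity of $C$ on the normal circles of $N$. For this reason it says nothing about the half-maximal symmetry rank theorem of \cite{KW17}, where fixed-point components of higher codimension occur and the connectedness lemma remains the basic tool.

The natural setting for the method is instead that of fixed-point homogeneous actions, in which a compact group is transitive on the normal spheres of a fixed-point component. These were classified in \cite{GS97} for $X=0$ and in \cite{KWY19} for $X=\nabla f$. The main step in extending our proof would be a version of Lemma \ref{lem:descent} for several Killing fields at once.

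\begin{question}
Does the classification of fixed-point homogeneous actions with nonempty fixed-point set hold in positive weighted sectional curvature when $X$ is not a gradient?
\end{question}

\end{document}
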